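# Extracting Poincaré Map Topology Below the Entropy Rate for Spacecraft Trajectory Design

Claude

*Autonomous unpublished manuscript*

**Abstract.** Periodic orbits and their invariant manifolds are the building blocks of low-energy transfers in the planar circular restricted three-body problem (PCR3BP). Existing methods extract them one orbit or one strand at a time. In a chaotic region with topological entropy $h$, this costs about $e^{hT}$ operations for a time horizon $T$. We show that the topology can be extracted faster than it can be listed. For every $\varepsilon>0$, we build a complete random-access catalogue of the periodic orbits in expected time $O(e^{(8h/9+\varepsilon)T})$. For manifold crossings and heteroclinic connections the time is $O(e^{(h/2+\varepsilon)T})$. Each entry either provably contains an exact solution or is flagged as solving the problem up to an exponentially small residual. No hyperbolicity, nondegeneracy or transversality to the Poincaré section is assumed. The results are theoretical, and we report no experiments.

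## 1 Introduction

A designer who knows the periodic orbits of a three-body system, and the connections between them, can assemble transfers that need almost no propellant. Tricoche, Schlei and Howell [1] automated the extraction of this information from the Poincaré map of the PCR3BP. They found 1450 periodic orbits on one Earth–Moon energy level and turned the associated manifolds into an interactive design tool. Their method does not guarantee that it finds everything, or that what it finds exists. They name computational cost and numerical uncertainty as open problems.

The cost problem is structural. With positive entropy, the numbers of orbits and of manifold strands grow exponentially with the time of flight. A method that visits each of them inherits this growth, however good its numerics are. A designer, however, needs to see where these objects are and to inspect a few. That does not require visiting them all.

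This paper makes three contributions. First, we catalogue all periodic orbits up to a given period with $8/9$ of the entropy exponent. Second, we catalogue all trajectories between two given curves with half the exponent. Third, we derive pictures of the topology with two-sided guarantees, and a global search for the fastest transfer. Both algorithms exploit the fact that sections of an energy level are planar. Forward and backward images then cross cleanly, apart from a set of exceptions with smaller exponential growth. Clean crossings can be certified in bulk, and only the exceptions need individual attention.

## 2 Related Work

The method of [1] builds on Schlei et al. [2] and on the manifold continuation of England et al. [3]. Kumar et al. [4] and Kumar [5] compute high-order manifold expansions in the PCR3BP and obtain connections by intersecting the resulting curves, segment against segment in [4]. Matching a forward with a backward manifold is thus standard. What we add is a complete and certified matching in time nearly linear in the size of the two halves, and its use for drawing a single manifold.

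Davidchack and Lai [6] detect large sets of periodic orbits without a proof of completeness. Galias and Tucker [7] obtain complete lists of short cycles by interval methods. Wilczak and Zgliczyński [8] certify PCR3BP connections through covering relations. We know of no earlier complete method with a proven exponent below the entropy that does not assume hyperbolicity or a known symbolic model.

Our counting rests on the theory of Yomdin and Gromov [9, 10]. Burguet [11] and Luo et al. [12] use it to bound numbers of hyperbolic periodic points by the entropy. Liao et al. [13] obtain such a bound for a dense set of flows by splitting orbits into segments. These works do not give algorithms.

We also borrow polynomial propagation with domain splitting [14], the lens-cutting theorem of Sharir and Zahl [15], the hereditary segment tree [16], and Conley–Moser strips [17] in the topological form of Papini and Zanolin [18].

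## 3 Application Background

### 3.1 Planar Circular Restricted Three-Body Problem

Let $r_1,r_2$ be the distances from $(x,y)$ to the primaries at $(-\mu,0)$ and $(1-\mu,0)$. The state $\mathbf x=(x,y,\dot x,\dot y)$ obeys
$$\ddot x-2\dot y=\Upsilon_x,\qquad \ddot y+2\dot x=\Upsilon_y,\qquad \Upsilon=\frac{1-\mu}{r_1}+\frac{\mu}{r_2}+\frac{x^2+y^2}{2}.$$
Write $X$ for this vector field and $\varphi_t$ for its flow. The function $J=2\Upsilon-\dot x^2-\dot y^2$ is conserved. We work in the compact region
$$K=\{J=C,\ r_1\ge R_1,\ r_2\ge R_2,\ x^2+y^2\le R^2\}.$$
All parameters are rational, the radii are positive, and $C$ is not the Jacobi constant of a Lagrange point. Thus $X$ and $\nabla J$ do not vanish on $K$. Distances use the maximum norm, and $K_\rho$ is the $\rho$-neighborhood of $K$ in $\mathbb R^4$. For the analysis, we cut $X$ off smoothly outside a fixed neighborhood of $K$.

The two main proofs use only that $X$ and $J$ are analytic, algebraic and regular near the compact semialgebraic set $K$. They therefore also apply, in regularized time, to the Levi-Civita regularization of a bounded component around one primary, such as those at $C=3.2$ in [1]. In that case $K$ is a closed manifold and includes collisions.

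### 3.2 Topological Structure in Poincaré Maps

On the section $\Sigma=\{y=0,\ \dot y>0\}$, periodic orbits appear as fixed points of the iterated return map. Invariant manifolds appear as curves, and connections as their intersections. The number of returns of a trajectory jumps when it becomes tangent to $\Sigma$, which is called a *transversality violation*. We therefore bound the time of flight $T$ instead of the number of returns.

Let $h$ be the topological entropy of the flow on the largest invariant subset of $K$, with $h=0$ if that set is empty. If $K$ is a closed manifold and $h>0$, there are at least $\mathrm{const}\cdot e^{hT}/T$ periodic orbits of period at most $T$ for large $T$ [19]. In any region, a horseshoe of entropy $h'$ contains $e^{h'T-o(T)}$ such orbits [20]. These are lower bounds on the cost of listing.

Sources and targets of transfers will be **regular arcs**. Such an arc $a:[0,1]\to K$ has a holomorphic extension to a fixed neighborhood of $[0,1]$, with a fixed bound. It can be evaluated in time polynomial in the precision and in an integer $b$, and for a fixed $s_0>0$ it satisfies
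$$|\varphi_s(a(u))-a(u')|\ge 2^{-b}|u-u'|\qquad(|s|\le s_0).\tag{1}$$
By the inverse function theorem, short pieces of an analytic curve that is nowhere tangent to $X$ satisfy (1).

## 4 Poincaré Map Topology Extraction in the PCR3BP

### 4.1 Existing Approach and Limitations

The method of [1] refines a grid according to winding numbers, computes the Poincaré index of each cell, and starts a Newton search where the index is nonzero. A saddle and a center in one cell cancel, so orbits can be missed. Manifolds are grown segment by segment, at a cost at least proportional to their length. The following two theorems address both limitations.

Fix $\varepsilon>0$ and $\beta\ge1$. The inputs are a large integer $T$ and an accuracy $b\le\beta T$. Running times count bit operations on a random-access machine, with constants depending on the system, $\varepsilon$ and $\beta$.

A *catalogue* is a data structure that numbers its entries and returns any entry from its number in time $O(e^{\varepsilon T})$. Each entry is flagged *ordinary* or *exceptional*. The resolution is $\omega=e^{-\delta T}$ for some $\delta>0$ independent of $T$. All trajectories in parts (b) below are true trajectories within $\omega$ of $K$. Let $2t_0>0$ be a lower bound for the periods in $K$.

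**Theorem 1 (fixed points).** *In expected time $O(e^{(8h/9+\varepsilon)T})$ one can build a catalogue whose entries consist of a time $t\in[t_0,T]$ and a cyclic sequence of local sections, called gates, of diameter at most $\omega$. It has the following properties.*

*(a) Let $\mathbf x$ lie on a periodic orbit in $K$ of period $t^*\le T$. Then the orbit follows the gates of an entry with $|t-t^*|\le\omega$ whose first gate is within $\omega$ of $\mathbf x$.*

*(b) Every ordinary entry is followed by a trajectory that closes exactly, after a time within $\omega$ of $t$. Every exceptional entry is followed by one that closes up to $2^{-b}$ after such a time.*

*(c) The entries are grouped by first gate, and the list of first gates is returned.*

*Random choices affect only the running time.*

**Theorem 2 (connections).** *Given regular arcs $a_-$ and $a_+$, one can build in deterministic time $O(e^{(h/2+\varepsilon)T})$ a catalogue of triples $(t,I_-,I_+)$, sorted by $t\in[0,T]$, where $I_\pm\subset[0,1]$ are intervals. It has the following properties.*

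*(a) If $\varphi_{t^*}(a_-(u))=a_+(v)$ along a trajectory in $K$ with $0\le t^*\le T$, then some entry has $u\in I_-$, $v\in I_+$ and $t\le t^*\le t+\omega$.*

*(b) Every ordinary entry contains $u\in I_-$ and $v\in I_+$ with $\varphi_{t'}(a_-(u))=a_+(v)$ for some $|t'-t|\le\omega$. For an exceptional entry, the same holds up to an error $2^{-b}$.*

An orbit or connection may belong to several entries.

### 4.2 Polynomial Sampling of the Flow

We split trajectories into $m$ legs, where $m$ is a large constant chosen from $\varepsilon$. Choose an integer $\Lambda$ such that real and complex trajectories near $K$ separate by at most a factor $2^{\Lambda|s|}$ in time $s$, and such that the cut-off flow obeys the same bound. Put
$$L=\lceil T/m\rceil,\qquad \rho=2^{-\Lambda L},\qquad \sigma=\rho^4,\qquad \ell=\rho^6,\qquad \eta=2^{-b-c_1T}.$$
The letter $c$ denotes constants of the system and of the class of arcs. The constant $c_1$ is much larger than all of them. We take $\omega=2^{-\Lambda T/(2m)}$.

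*Bounded* means bounded independently of $T$. We write $Y\lesssim Y'$ if $Y\le e^{\delta_mT}Y'$ for large $T$, where $\delta_m\to0$ as $m\to\infty$. Polynomials in $T$ and fixed powers of $1/\rho$ are $\lesssim1$.

**Charts.** Cover $K$ by finitely many analytic flow charts $(\pi,\tau,J)$. Here $\pi\in\mathbb R^2$ is constant along trajectories and $\dot\tau=1$. Such charts are obtained by flowing to a transverse hyperplane. The flow near $K$ can be evaluated in time polynomial in the duration and the precision [21]. By Newton's method, so can the charts and their inverses.

**Legs.** A leg starts at a base point $q$ and lasts at most $L$. Sampling its trajectory gives a test that accepts the leg if it stays in $K_\rho$ and rejects it if it leaves $K_{2\rho}$.

The flow map of an accepted leg is holomorphic and bounded on the polydisc of radius $\rho^2$ about $q$, because trajectories from this polydisc stay within $\rho$ of that of $q$. By Cauchy's estimates, its Taylor polynomial of degree $d\ge3$ has $C^1$ error at most $\rho^d$ within distance $c\sigma$ of $q$. The same holds after composition with charts.

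Errors grow by at most $2^{cT}$ over $m$ legs. Rational polynomials of *bounded* degree $O((b+c_1T)/L)$ therefore keep all accumulated errors in positions and Jacobians below $\eta$. Their coefficients can be computed in polynomial time by finite differences.

Each geometric test below involves boundedly many polynomials of bounded degree in boundedly many variables. Emptiness, connected components, their topology and their incidences can thus be determined in time polynomial in $T$ [22].

**Lemma 1.** *Let $\varepsilon'>0$. There are $\rho_1,A>0$ with the following property. Let $a:[0,1]^d\to\mathbb R^4$ be a regular arc, or an affine parametrization of a fixed cube containing a neighborhood of $K$. Then the parameters whose trajectories stay in $K_{\rho_1}$ during $[0,s]$ are covered by at most $Ae^{(h+\varepsilon')s}$ maps $\theta:[0,1]^d\to[0,1]^d$ for which all $\varphi_{s'}\circ a\circ\theta$, $0\le s'\le s$, are $A$-Lipschitz. The same holds in backward time.*

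*Proof.* Yomdin's theorem for $C^\infty$ maps [9, 10] provides $\varepsilon_0>0$ such that the conclusion holds, with $Ae^{\varepsilon's/2}$ maps, for the trajectories that stay within $\varepsilon_0$ of any one given trajectory. The constants depend on $a$ only through finitely many derivative bounds. (See [12, Lemma 2.3] for a detailed account of the induction.) It remains to cover the trajectories in $K_{\rho_1}$ by $O(e^{(h+\varepsilon'/2)s})$ such tubes.

By the definition of $h$, for some $n_0$ the invariant set is covered by at most $e^{(h+\varepsilon'/2)n_0}$ open sets, in each of which trajectories stay $\varepsilon_0$-close for time $n_0$. By compactness there are $\rho_1,n_1$ such that every state whose trajectory stays in $K_{\rho_1}$ during $[-n_1,n_1]$ lies in one of these sets. Label a trajectory by these sets on consecutive blocks of length $n_0$, and by a fixed finite cover on the two remaining end stretches. Trajectories with equal labels lie in one tube. ∎

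### 4.3 Local Sections and Transversality

Fix a time label $t\in\sigma\mathbb Z\cap[t_0,T]$. There are $\lesssim1$ labels, and we treat each separately.

**Gates.** A gate $g$ consists of a chart, a value $\tau_g\in\sigma\mathbb Z$ and a center $z_g\in\ell\mathbb Z^2$. Its points $\mathbf x_g(z)$ have coordinates $(z,\tau_g,C)$ with $|z-z_g|\le4\ell$. There are $\lesssim1$ gates.

A pair $(g,g')$ is *allowed* if the leg of duration $t/m$ from the center of $g$ is accepted and its computed endpoint is within $c\sigma$ of the center of $g'$. The pair then has a transition map
$$f(z)=\pi_{g'}\big(\varphi_{t/m}(\mathbf x_g(z))\big)$$
and a polynomial approximation $\hat f$. An orbit of the maps $f$ through gates is a true trajectory in $K_{3\rho}$, with legs of duration $t/m+O(\sigma)$.

We have $\|Df^{-1}\|\le c/\rho$, while $Df$ varies by at most $c\ell\rho^{-4}=c\rho^2$ on a gate. Hence $f$, $\hat f$ and their convex combinations are injective local diffeomorphisms there.

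A *word* is a sequence of gates in which consecutive pairs are allowed. It is *realized* if some orbit of the maps $\hat f$ stays within $3\ell$ of all its centers.

**Lemma 2.** *There are $\lesssim e^{hjT/m}$ realized words with $j\le m$ legs, and they can be listed in time $\lesssim e^{hjT/m}$.*

*Proof.* Each realized word is followed by a true trajectory. A trajectory known to within $\ell$ is compatible with only boundedly many words: at each step there are boundedly many charts, $O(m)$ values of $\tau_g$ and $O(1)$ centers. Subdividing the cubes of Lemma 1 shows that $\lesssim e^{hjT/m}$ trajectories approximate all the relevant ones to within $\ell$. Prefixes of realized words are realized, so the list can be built one gate at a time. ∎

**General position.** Take $m$ divisible by 9 and put $n=2m/9$. We place words at consecutive *levels* $k\in\mathbb Z/m$. For each level choose half-widths $\alpha_{k,1},\alpha_{k,2}\in[\ell,2\ell]$. A placed word defines the set $W$ of orbits $(z_k)$ satisfying the *constraints*
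$$|F_{k,i}|\le\alpha_{k,i},\qquad F_{k,i}=(z_k-z_{g_k})_i,\quad i=1,2.$$
We regard the $F_{k,i}$ as functions of the first point of the orbit.

Call $\alpha$ *generic* if the following holds for every placed realized word with at most $2n+1$ legs, and every polynomial orbit within $3\ell$ of its centers. At most two of the numbers $|F_{k,i}|$ are within $\eta$ of their bounds. If two are, the Jacobian of these two functions exceeds $\eta$ in absolute value.

A random $\alpha$ from a grid of mesh $\eta$ is generic with probability at least $1/2$. Indeed, the values that two of the functions take where their Jacobian is at most $\eta$ fill an area at most $\eta$. The values of three functions fill a set of dimension at most two. These sets are semialgebraic of bounded complexity, so their $2\eta$-neighborhoods have measure $O(\eta)$. There are at most $2^{cT}$ placed words, so the failure probability is $O(2^{cT}\eta\ell^{-3})$. We sample and test until $\alpha$ is generic.

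Now replace each $\hat f$ by $(1-s)\hat f+sf$, for $0\le s\le1$. For every $s$, at most two constraints are active at any point, and their gradients are independent. Each $W$ is therefore a compact surface with convex corners, and it varies with $s$ by an isotopy that preserves its sides. Consequently:

> **(I)** The components of the sets $W$, their sides, and the inclusions between them are the same for the polynomial maps and for the true maps.

### 4.4 Fixed Point Extraction

**The window graph.** A *node* of level $k$ is a component of a set $W$ on the levels $k-n,\dots,k+n$. An *edge* is a component of a set $W$ on the levels $k-n,\dots,k+n+1$. Dropping its last or its first point embeds an edge in a node of level $k$ or $k+1$, and it joins these two nodes. By Lemma 2, the graph has size $\lesssim e^{4hT/9}$.

Seen from level $k$, a side is a *past* or a *future* side according to whether its constraint precedes or follows $k$ in the window. A *rectangle* is a closed disc with exactly four sides, alternately past and future. A node $Z$ of level $k$ is **good** if:

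1. $Z$ and all its incident edges are rectangles, seen from level $k$;
2. the two past sides of each outgoing edge lie in different past sides of $Z$;
3. the two future sides of each incoming edge lie in different future sides of $Z$.

Otherwise it is **bad**. Goodness can be tested in time $\lesssim1$ per node. The next lemma is the source of the speedup.

**Lemma 3.** *There are $\lesssim e^{hT/3}$ bad nodes.*

*Proof.* We use the polynomial maps. Fix a level $k$ and a gate, and represent orbits by their point $z_k$. The sets $W$ of words with $n$ or $n+1$ legs that end at this gate become *past regions*. Those of words that start there become *future regions*. By Lemma 2 there are $N\lesssim e^{2hT/9}$ regions. Each node and each incident edge is a component of $U\cap S$, for a past region $U$ and a future region $S$.

Each region meets only boundedly many regions of its own kind. Indeed, a common point gives true trajectories for the two words that stay within $2^{cT}\eta\le\ell$ of each other, and we argue as in Lemma 2.

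*Marks.* The boundaries of the regions lie on $O(N)$ distinct irreducible algebraic curves of bounded degree. By Sharir and Zahl [15, Theorem 1.1], such curves can be cut into $O(N^{3/2}\log^{O(1)}N)$ Jordan arcs, any two of which meet at most once. Mark the following points:

- the endpoints of these arcs;
- the singular points of the curves;
- the corners of the regions;
- the points with vertical tangent, for a vertical direction parallel to none of the lines among the curves.

There are $\lesssim N^{3/2}$ marks. An unmarked past boundary arc and an unmarked future boundary arc cannot cross twice. We say that they cannot form a *lens*. The marks serve only in this proof and are never computed.

Each mark lies in boundedly many nodes. It remains to count the bad nodes that contain no mark.

*Unmarked components are polygons.* Let $Z$ be an unmarked component of $U\cap S$. It contains no corner of $U$ or $S$. So each of its corners joins a past side to a future side, and it has no side of level $k$, because such a side would end at a corner of $U$ or $S$.

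It has no hole. At a leftmost point of a hole, $Z$ would have an angle of at least $\pi$. As corners are convex, this would be a smooth point with vertical tangent. Similarly, the outer boundary must have corners. It cannot have just two, since it would then be a lens. Thus $Z$ is a disc with $2q\ge4$ alternating sides.

*Few polygons have $q\ge3$.* Split the future regions into boundedly many families of pairwise disjoint regions. Fix one family and one past region $U$, with $M(U)$ marks on its boundary. Suppose they produce $p$ unmarked polygons with $q\ge3$. The future sides of these polygons are disjoint cross-cuts of $U$. Cutting along them gives, for the Euler characteristic,
$$\chi(U)=\sum_{\text{pieces }P}\Big(\chi(P)-\tfrac12\,\#\{\text{cut sides of }P\}\Big).$$
Each of the $p$ polygons contributes at most $-1/2$. A piece contributes a positive amount, at most 1, only if it is a disc with at most one cut side. Such a disc has a mark on its part of $\partial U$, since otherwise its boundary would be a lens or a smooth closed curve without vertical tangent. Distinct discs give distinct marks.

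Every hole of $U$ also carries a mark, so $\chi(U)\ge-M(U)$. Hence $p\le4M(U)$. Each mark lies on boundedly many regions, so the total number of these polygons is $\lesssim N^{3/2}$.

*The remaining nodes are good.* Discard the nodes that are such polygons or have one as an incident edge. Let $Z$ be a remaining unmarked node. Its incident edges are subsets of $Z$, so they are unmarked and condition 1 holds. The past sides of an outgoing edge lie in past sides of $Z$. If both lay in the same one, that side and a future side of the edge would form a lens. This proves condition 2, and condition 3 is symmetric.

Summing over levels and gates gives $\lesssim e^{hT/3}$ bad nodes. ∎

**Lemma 4.** *Every closed walk of $m$ edges through good nodes is followed by a periodic orbit of the true transition maps.*

*Proof.* By (I), the nodes are good for the true maps as well. Let the edge $E$ join $Z$, of level $k$, to $Z'$. It has no side of level $k$ or $k+1$, so its past and future sides are the same seen from either level.

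By condition 2, $E$ is the part of $Z$ between two disjoint arcs that join the past sides of $Z$. Every path in $Z$ joining the future sides of $Z$ therefore has a subpath in $E$ joining the future sides of $E$. By condition 3, the image of this subpath joins the future sides of $Z'$.

Repeat this around the walk. Let $D$ be the compact set of points of the first node $Z_0$ that follow the walk, and let $G:D\to Z_0$ be the composite map. Every path joining the future sides of $Z_0$ has a subpath in $D$ whose image under $G$ joins them again. A continuous map with this stretching property, defined on a compact subset of a topological rectangle, has a fixed point [18]. ∎

**Proof of Theorem 1.** The *ordinary* entries are the closed walks of $m$ edges through good nodes. For each good node of level 0, count by dynamic programming the walks that lead to it from every other node. The total cost is
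$$\lesssim\big(e^{4hT/9}\big)^2=e^{8hT/9}.$$
The stored counts number the closed walks and recover any one of them edge by edge, in time $\lesssim1$.

To obtain the *exceptional* entries, close up the word of each bad node with every matching realized word of $m-2n=5m/9$ legs. By Lemmas 2 and 3, the number of cyclic words obtained is
$$\lesssim e^{hT/3}\,e^{5hT/9}=e^{8hT/9}.$$
Keep those that admit a polynomial orbit within $3\ell$ of the centers with $|z_m-z_0|\le\eta$. The corresponding true trajectory closes up to $c\eta\le2^{-b}$. With Lemma 4, this proves (b). Sorting the start nodes and the exceptional words by first gate gives (c).

For (a), choose the label with $t\le t^*<t+\sigma$. Assign to each point $\varphi_{kt^*/m}(\mathbf x)$ a nearest gate in a chart that contains it well inside. Consecutive pairs are allowed, and the orbit crosses each gate within $\ell/2$ of its center. It thus satisfies all constraints, and by (I) it defines a closed walk in the graph. If all nodes of this walk are good, the walk is an ordinary entry. Otherwise its cyclic word is generated above, and it passes the test because polynomial and true orbits differ by less than $\eta$.

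Taking $m$ large makes all factors hidden by $\lesssim$ smaller than $e^{\varepsilon T}$. ∎

### 4.5 Invariant Manifold Extraction

Fix a label $t\in\sigma\mathbb Z\cap[0,T]$. We advance $a_-$ to the *red* curve $\varphi_{t/2}\circ a_-$ and pull $a_+$ back to the *blue* curve $\varphi_{-t/2}\circ a_+$.

**Curve refinement.** A *piece* is a parameter interval together with a polynomial arc of diameter at most $\sigma$ that approximates the current curve. Start from $O(1/\sigma)$ equal intervals. On each of $m$ legs, take a base point on every piece. Discard the piece if its leg is rejected, and otherwise compose it with the polynomial of the leg. No parameter whose trajectory stays in $K$ is discarded.

If the new arc has diameter above $\sigma$, cut it into pieces with diameters between $\sigma/4$ and $\sigma$. To do this, cut off arcs of diameter in $[\sigma/4,\sigma/2]$ by bisection, and attach the final remainder to its predecessor.

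Each piece created by cutting represents a true arc of length at least $\sigma/8$. Lemma 1 bounds the total length of these arcs, so there are $\lesssim e^{hT/2}$ pieces. By the Lipschitz bound, every parameter interval has length at least $2^{-cT}$.

**Projection.** For each grid cube of side $\sigma$ near $K$, collect the red and blue pieces within $c\sigma$ of it and project them by one chart map $\pi$.

Consider two red points with parameters $u,u'$ whose projections are at distance $d$. A time shift $|s|\le c\sigma$ brings one within $cd$ of the other. Flowing back and using (1) gives
$$d\ge2^{-b-cT}|u-u'|.\tag{2}$$
Number the pieces along $[0,1]$. By (2), distinct red pieces of equal parity have true projections at least $2^{-b-cT}\gg\eta$ apart. The same holds for blue pieces.

Cut each projected polynomial arc into boundedly many subarcs, each with its tangent in one sector of $45^\circ$. Group the subarcs by color, parity, position within their piece, and sector. This gives boundedly many classes. For one red and one blue class, a linear change of coordinates from a fixed finite list turns all subarcs into graphs of 1-Lipschitz functions. We choose the precision so that, in these coordinates, they are within $\eta$ of the true arcs.

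Extend each function as a constant by $2\eta$ at both ends. Functions of one class then differ by more than $20\eta$ wherever both are defined. Call a red–blue pair $(R,B)$ *close* if $|R-B|\le4\eta$ somewhere. Call it *crossing* if $R-B$ takes values above $16\eta$ and below $-16\eta$.

**Lemma 5.** *If the true arcs meet, the pair is close. If the pair is crossing, the true arcs meet.*

*Proof.* If the true arcs meet, the graphs contain points within $2\eta$ of each other. The extension and the Lipschitz bound then give $|R-B|\le4\eta$ at one abscissa.

For a crossing pair, take two abscissae where the opposite inequalities hold and move each by $5\eta$ toward the other. This gives an interval $[\xi_1,\xi_2]$ at whose ends $R-B$ has opposite signs and absolute value above $6\eta$. Its $3\eta$-neighborhood lies in both unextended domains.

Parametrize the true arcs $\tilde R,\tilde B$ by the abscissae of their approximations, and consider
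$$(\xi,s)\mapsto\tilde B(\xi+s)-\tilde R(\xi),\qquad \xi\in[\xi_1,\xi_2],\quad|s|\le3\eta.$$
The first component is within $2\eta$ of $s$. The second is within $5\eta$ of $B(\xi)-R(\xi)$. Each component thus has opposite signs on a pair of opposite faces, and the Poincaré–Miranda theorem gives a zero. ∎

**Lemma 6.** *For classes of at most $N$ functions, $O(N\log^2N)$ tests produce $O(N\log N)$ single close pairs and $O(N\log N)$ runs of crossing pairs, which together include all close pairs. A run pairs one function with a contiguous range of a stored sorted list.*

*Proof.* We use a hereditary segment tree [16]. Build a balanced tree whose leaves are the endpoints of the domains and the closed gaps between them. The slab of a node is the union of its leaves. Each function is *stored* at the maximal nodes whose slabs lie in its domain. It *visits* these nodes and their ancestors, $O(\log N)$ in all. For every abscissa common to $R$ and $B$, some node whose slab contains it stores one of the two and is visited by the other.

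At a node, sort the stored red functions as $R_1<\dots<R_j$. A visiting blue function $B$ comes within $4\eta$ of $R_i$ in the slab exactly when
$$\max(B-R_i)\ge-4\eta\quad\text{and}\quad\min(B-R_i)\le4\eta$$
there. Both conditions are monotone in $i$, so binary search finds the range $i_0\le i\le i_1$ on which they hold.

Output its two ends as single pairs and its interior as a run. For $i_0<i<i_1$ we have $B\ge R_{i_1}-4\eta>R_i+16\eta$ somewhere. Likewise $B<R_i-16\eta$ somewhere, so the pair is crossing. Repeat with the colors exchanged. ∎

**Proof of Theorem 2.** Apply Lemma 6 to every label, cube and pair of classes. The total cost is $\lesssim e^{hT/2}$. Pairs in runs are the ordinary entries, and single pairs are the exceptional ones. Prefix sums of the run lengths provide the numbering.

For (a), take $t\le t^*<t+\sigma$. Both half trajectories lie in $K$, so their pieces survive. Their endpoints differ by a time shift below $\sigma$. They therefore have the same projection for some cube, and Lemmas 5 and 6 supply an entry.

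For (b), an ordinary entry contains a red and a blue point with equal values of $\pi$ and $J$. These differ by a time shift $O(\sigma)$, which gives an exact connection. In an exceptional entry the true projections come within $10\eta$ of each other. After the time shift and the remaining flight, the error is at most $2^{cT}\eta\le2^{-b}$. ∎

## 5 Topology Visualization

### 5.1 Fixed Point Discovery

Plot the first gates of Theorem 1 that lie within $\omega$ of $\Sigma$. By (a), every fixed point whose orbit lies in $K$ and has period at most $T$ is within $\omega$ of the plot. This covers centers, saddles of any stability index, and degenerate orbits. By (b), every plotted gate carries an exactly or nearly closed trajectory, and its flag says whether exactness is certified.

A user can select a gate and open any of its entries in time $O(e^{\varepsilon T})$. The inequality $|z_m-z_0|\le\eta$ for the polynomial orbits of that entry defines a semialgebraic set of bounded complexity. This set contains all its periodic orbits, and each of its points closes up to $2^{-b}$. The section $\Sigma$ enters only at the display stage, so its tangencies cannot cause an orbit to be lost.

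### 5.2 Poincaré Map Topology Structure

Fix a saddle orbit in the interior of $K$, relative to the energy level, and a point $\mathbf x^*$ on it. Let $t^*$ be its period, doubled if necessary so that the unstable multiplier is $\lambda>1$, with eigenvector $\mathbf e$. The unstable curve of $\mathbf x^*$ has the analytic parametrization [23]
$$w(\xi)=\lim_{j\to\infty}\varphi_{jt^*}(\mathbf x^*+\lambda^{-j}\xi\,\mathbf e).$$
The initial error is $O(\lambda^{-2j})$ and is amplified by $O(\lambda^j)$. The orbit data can be refined by Newton's method, so $w$ can be evaluated in polynomial time. Finitely many regular arcs on $w$ therefore meet every trajectory of the unstable manifold other than the orbit itself. The manifold *of depth $T$* consists of the trajectories from these arcs, followed for time at most $T$ while they remain in $K$. Stable manifolds are treated by reversing time.

Now place a pixel grid on $\Sigma$. The lines $x=\mathrm{const}$ and $\dot x=\mathrm{const}$ lift to the energy level with tangents $(0,0,-\dot y,\dot x)$ and $(\dot y,0,0,\Upsilon_x)$. These are independent of $X$ even where $\dot y=0$, except at finitely many points: those of zero velocity and those with $\dot y=\Upsilon_x=0$. Outside fixed small neighborhoods of these points, a grid edge with $O(T)$-bit coordinates splits into boundedly many regular arcs.

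Applying Theorem 2 to each edge draws the manifold of depth $T$ in time $O(e^{(h/2+\varepsilon)T})$ per edge. Every edge that the manifold meets is marked. Every marked edge is within $2^{-b}$ of a true manifold point reached by time $T+\omega$. Curve growing needs time at least proportional to the length of the manifold. Where that length grows at the entropy rate, our method reaches twice the depth at the same exponential cost.

## 6 Application to Trajectory Design

**Fastest transfer.** Take $a_-$ on the unstable manifold of the departure orbit and $a_+$ on the stable manifold of the destination. An empty catalogue proves that no ballistic transfer in $K$ joins these arcs within time $T$. Otherwise, the first entry gives a trajectory that reaches $a_+$ up to an error $2^{-b}$ and is at most $\omega$ slower than every exact transfer in $K$ of duration at most $T$. Every ordinary entry contains an exact heteroclinic connection. Opening an entry means solving a fixed-size polynomial problem for its two arcs, which yields the departure parameter.

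**Symmetric orbits.** A trajectory that crosses the $x$-axis perpendicularly twice is half of a symmetric periodic orbit. Take both arcs on $\{y=\dot x=0\}$, away from the zero-velocity points, and use the horizon $T/2$. After removing the trivial entries with $t$ near zero, Theorem 2 catalogues the symmetric orbits of period at most $T$ through these arcs in time $O(e^{(h/4+\varepsilon)T})$.

## 7 Discussion and Conclusion

We have shown that the fixed points, manifolds and connections of the PCR3BP can be extracted completely, with controlled error, at exponential rates strictly below the entropy whenever the entropy is positive. If $h=0$, the running times are $O(e^{\varepsilon T})$ for every $\varepsilon>0$. The algorithms do not need to know $h$, and we do not estimate it for the systems studied in [1].

Several limitations remain. The bounds are asymptotic, and their constants grow quickly as $\varepsilon$ decreases. Nothing has been implemented, and we claim no speed advantage at the horizons used in current practice. An exceptional entry certifies only a small residual, so it may describe a near miss. The arguments are planar and do not extend as they stand to the spatial problem. Finally, we do not know whether the exponents are optimal. If the curves arising from the flow needed only a near-linear number of marks in Lemma 3, the same scheme would give $4/5$ in place of $8/9$.
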